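\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{Existence and Generic Absence of Exact Transport Barriers\\ in Three-Dimensional Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyperbolic and shear Lagrangian Coherent Structures (LCSs) in three dimensions are known to be the surfaces normal to certain direction fields of the Cauchy--Green strain tensor. The available tests for the presence of such surfaces are only necessary conditions. We give a necessary and sufficient condition. Where it fails to finite order, we find the rate and the constant with which the best approximating surface departs from the prescribed normal. We then prove that a generic incompressible flow has no hyperbolic or shear LCS, of any size, over any time interval. This holds for steady, time-periodic and aperiodic velocity fields. It also holds for the solutions of the Euler and Navier--Stokes equations with generic, or random, smooth initial data.
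\end{abstract}
\maketitle

\section{Introduction}

Material surfaces that organize the motion of tracers are sought in many geophysical and engineering flows (see \cite{H15} for a review). For three-dimensional flows known over a finite time, Blazevski and Haller \cite{BH}, building on \cite{H11}, define a transport barrier as a material surface whose tangent planes extremize normal repulsion or maximize tangential shear. Their main theorem identifies these barriers with the surfaces orthogonal to explicit direction fields of the Cauchy--Green strain tensor.

That theorem recognizes a barrier once a surface is given, but does not say whether there is any such surface. In three dimensions, a field of planes need not have integral surfaces. It is shown in \cite{BH}, following \cite{PCY}, that the helicity of the normal field must vanish on a barrier, and it is noted there that this is not sufficient. The same obstruction appears in \cite{FH}. Oettinger, Blazevski and Haller \cite{OBH} later introduced a further family of normal fields, describing nearly uniformly stretching surfaces. Oettinger and Haller \cite{OH} showed that all these surfaces are invariant under the intermediate eigenvector field, which is again only a necessary condition. Computations, such as those in \cite{BH,TW}, accept a surface when the helicity stays below a threshold.

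To our knowledge, the following two questions have remained open:
\begin{description}
\item[Q1] Which points lie on a barrier, and how close can a surface through any other point come to being one?
\item[Q2] Does a typical flow, and in particular a typical solution of the equations of fluid motion, have any barrier at all?
\end{description}

We address Q1 in Theorems \ref{thm:iff} and \ref{thm:angle}. Each point carries one explicit test surface, and lies on a barrier precisely when the helicity vanishes on that surface. If the helicity vanishes there only to order $m$, then the best disk of radius $r$ misses the prescribed normal by an angle asymptotic to $Kr^{m+1}$, with a constant $K>0$ that we identify.

Our main result, Theorem \ref{thm:generic}, answers Q2 in the negative. Outside a set of flows that is both meager and of probability zero, there is no barrier over any time interval. The exceptional set does not depend on the interval, and no assumption is made on the strain eigenvalues. For Euler and Navier--Stokes flows, only the initial velocity is perturbed.

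Several ingredients are classical. Theorem \ref{thm:iff} combines the invariance found in \cite{OH} with the usual proof of the Frobenius theorem, and its analytic part is an instance of Nagano's theorem \cite{Nag}. That an \emph{unconstrained} generic plane field has no integral surfaces follows from standard transversality theory (cf.\ \cite{Mar}); similar statements for totally geodesic submanifolds are proved in \cite{MW,EW}. Our plane fields, however, are nonlinear functions of the gradient of a volume-preserving flow map, which may itself be determined by a nonlocal PDE. The main work is to show that they can still be varied freely enough. In particular, we prove that the initial velocity of an Euler or Navier--Stokes flow controls, to first order, every volume-preserving finite jet of the flow map at every point. For the Euler equations, this uses the short-wave equation that Preston \cite{Pre} derived, following \cite{LH}, to locate conjugate points.

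\section{Set-up and notation}

We consider
\begin{equation}
\dot x=v(x,t),\qquad \dv v=0,\qquad x\in\T^3=\R^3/(2\pi\mathbb Z)^3,
\end{equation}
with $v$ smooth, by which we always mean $C^\infty$. For times $t_0<t_1$, let $F=F_{t_0}^{t_1}$ be the flow map and $C=(\nabla F)^T\nabla F$ the Cauchy--Green strain tensor. Its eigenvalues are $\lambda_1\le\lambda_2\le\lambda_3$, with orthonormal eigenvectors $\xi_1,\xi_2,\xi_3$. We write $U$ for the open set on which the eigenvalues are distinct.

A material surface is identified with its position at time $t_0$. This may be any nonempty $C^1$ surface without boundary points, however small. At a point with unit normal $n_0$, its normal repulsion and tangential shear are
\[
\rho=\langle n_0,C^{-1}n_0\rangle^{-1/2},\qquad \sigma=\big(\langle n_0,Cn_0\rangle-\rho^2\big)^{1/2}.
\]

\begin{defn}[\cite{BH}]\label{def:lcs}
A material surface is a \emph{repelling LCS} if, at each of its points, its normal line is the unique maximizer of $\rho$ and $\rho>1$. It is an \emph{attracting LCS} if its normal line is the unique minimizer of $\rho$ and $\rho<1$. It is a \emph{shear LCS} if its normal line maximizes $\sigma$. A \emph{transport barrier} is a surface of one of these three types.
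\end{defn}

By Theorem 1 of \cite{BH}, a surface contained in $U$ is a repelling, attracting or shear LCS exactly when it is orthogonal, respectively, to
\begin{equation}\label{eq:normals}
\xi_3,\qquad \xi_1,\qquad\text{or}\qquad
n_\pm=\frac{\lambda_1^{1/4}\xi_1\pm\lambda_3^{1/4}\xi_3}{(\sqrt{\lambda_1}+\sqrt{\lambda_3})^{1/2}}.
\end{equation}
We treat these fields, and those of \cite{OBH}, together.

\begin{defn}\label{def:rule}
A \emph{normal rule} with $d\ge0$ parameters is a pair of smooth functions $a(\lambda,\kappa)$, $c(\lambda,\kappa)$ with $a^2+c^2=1$, defined on an open subset of $\{0<\lambda_1<\lambda_2<\lambda_3\}\times\R^d$. For fixed $\kappa\in\R^d$, each smooth local choice of the eigenvectors gives a \emph{branch}
\[
n=a\,\xi_1+c\,\xi_3 .
\]
An \emph{$n$-surface} is a $C^1$ surface that is orthogonal to a branch near each of its points.
\end{defn}

The fields \eqref{eq:normals} are rules with $d=0$. The two lines $n_\pm$ are distinct, so a shear LCS in $U$ follows one branch locally. The nearly uniformly stretching surfaces of \cite{OBH} with a constant deviation correspond to $d=1$ and $a^2=((1+\kappa)\lambda_2-\lambda_1)/(\lambda_3-\lambda_1)$.

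Given a branch, we set
\[
\zeta=n\times\xi_2,\qquad H=\langle\curl n,n\rangle .
\]
Thus $\zeta$ and $\xi_2$ span the planes orthogonal to $n$, and $H$ is the helicity of $n$. We write $D_\zeta$ and $D_{\xi_2}$ for the derivatives along these two fields.

\section{Existence of three-dimensional transport barriers}

Let $\varphi^s$ be the local flow of $\xi_2$. For a curve $\gamma$, put
\begin{equation}\label{eq:p}
p(s_1,s_2)=\varphi^{s_2}(\gamma(s_1)).
\end{equation}
The \emph{test surface} at $x_0$ is the surface \eqref{eq:p} obtained from the solution of $\gamma'=\zeta(\gamma)$, $\gamma(0)=x_0$. The \emph{order} of $x_0$ is
\[
m(x_0)=\inf\{i+j:\ D_\zeta^iD_{\xi_2}^jH(x_0)\neq0\}\in\{0,1,2,\dots,\infty\}.
\]
The helicity condition of \cite[Theorem 2]{BH} states that $m\ge1$ on a barrier.

\begin{thm}[Necessary and sufficient condition for barriers]\label{thm:iff}
Fix a branch $n$ of a normal rule.
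\begin{description}
\item[(i)] Let $\gamma$ be a smooth curve orthogonal to $n$ and nowhere tangent to $\xi_2$. Let $p$ be defined on a rectangle $I\times J$ with $0\in J$, over which $n$ and $\xi_2$ are continued smoothly. Then $p$ is an immersion, and it is orthogonal to $n$ if and only if $H\circ p\equiv0$.
\item[(ii)] A point $x_0$ lies on a surface orthogonal to $n$ if and only if $H$ vanishes on its test surface near $x_0$. The two surfaces then coincide near $x_0$.
\item[(iii)] In that case $m(x_0)=\infty$. The converse holds if $n$ and $\xi_2$ are real analytic near $x_0$, as the fields \eqref{eq:normals} and $\xi_2$ are when $v$ is real analytic.
\end{description}
\end{thm}
\begin{proof}
See \ref{app:iff}.
\end{proof}

A finite order has a precise geometric meaning. Take Cartesian coordinates $(y_1,y_2,z)$ centered at $x_0$, with axes along $\zeta(x_0)$, $\xi_2(x_0)$ and $n(x_0)$. For each $C^1$ graph $z=f(y)$ over the disk $|y|\le r$, with $f(0)=0$ and $|f|\le r$, consider the largest angle between its normal line and $n$. Let $\theta(x_0,r)$ be the infimum of this angle over all such graphs.

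\begin{thm}[Best approximate barriers]\label{thm:angle}
Suppose that $m=m(x_0)$ is finite. Let $\beta$ be any smooth planar vector field with
\[
\partial_1\beta_2-\partial_2\beta_1=h(y):=\sum_{i+j=m}D_\zeta^iD_{\xi_2}^jH(x_0)\,\frac{y_1^iy_2^j}{i!\,j!}.
\]
Then
\[
\lim_{r\to0}\frac{\theta(x_0,r)}{r^{m+1}}=K:=\inf_{u\in C^1}\ \max_{|y|\le1}|\beta-\nabla u|>0 .
\]
If $m=0$, then $K=\frac12|H(x_0)|$.
\end{thm}
\begin{proof}
See \ref{app:angle}.
\end{proof}

We now turn to Q2. We consider five classes of flows. Each is parametrized by a space $\X$ of smooth divergence-free fields, with the topology of uniform convergence of all derivatives on compact sets.
\begin{description}
\item[V1] \emph{General unsteady flows:} $\X$ consists of the fields on $\T^3\times\R$.
\item[V2] \emph{Time-periodic flows:} $\X$ consists of the fields on $\T^3\times(\R/\mathbb Z)$.
\item[V3] \emph{Steady flows:} $\X$ consists of the fields on $\T^3$.
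\item[V4] \emph{Euler flows:} $\X$ consists of the initial velocities on $\T^3$, and $v$ is the maximal smooth solution of the Euler equations, defined for $0\le t<T_*$.
\item[V5] \emph{Navier--Stokes flows:} the same for the Navier--Stokes equations, with a fixed viscosity $\nu>0$.
\end{description}
All time intervals are \emph{admissible} in V1--V3, and those with $0\le t_0<t_1<T_*$ are admissible in V4--V5. We call $x_0$ \emph{returning} for $[t_0,t_1]$ if $F(x_0)=x_0$ in class V3, or if $F(x_0)=x_0$ and $t_1-t_0\in\mathbb Z$ in class V2. In the other three classes, no point is called returning.

Fix a linearly independent sequence $e_1,e_2,\dots$ with dense span in $\X$. In V3--V5, these may be the real divergence-free Fourier modes.

\begin{defn}\label{def:negl}
A closed subset of $\X$ is \emph{thin} if, for some nonzero subspace $V$ spanned by finitely many $e_j$, it meets every translate of $V$ in a Lebesgue null set. A set is \emph{negligible} if it is covered by countably many thin sets.
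\end{defn}

Thin sets have no interior, so a negligible set is meager and has dense complement. By Fubini's theorem, it also has probability zero for any random series $\sum g_je_j$ that converges almost surely in $\X$ and has independent coefficients with densities. Its complement is prevalent in the sense of \cite{HSY}.

\begin{thm}[Generic absence of barriers]\label{thm:generic}
Consider any of the classes V1--V5.
\begin{description}
\item[(i)] Outside a negligible subset of $\X$, the flow has no repelling, attracting or shear LCS over any admissible time interval.
\item[(ii)] Fix a normal rule with $d$ parameters, and an integer $M\ge0$ with $\frac12(M+1)(M+2)>5+d$. Outside a negligible subset of $\X$, the following holds for all admissible intervals and all $\kappa$: there is no $n$-surface, and every branch satisfies $m(x_0)\le M$ at every non-returning point of its domain. For the fields \eqref{eq:normals}, this gives $m\le2$.
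\item[(iii)] The bound $m\le2$ cannot be lowered in class V1. For each interval and each of the fields \eqref{eq:normals}, there is a nonempty open set of flows having a point with $m\ge2$.
\end{description}
\end{thm}
\begin{proof}
See \ref{app:jets} and \ref{app:generic}.
\end{proof}

\begin{rem}
The condition $m\le2$ involves derivatives of $F$ up to order four only. On a compact subset of $U$, it therefore survives all $C^4$-small changes of $F$, and so does the absence of barriers there.
\end{rem}

\begin{rem}
Theorem \ref{thm:generic} concerns surfaces that satisfy a pointwise rule exactly. It does not exclude KAM tori, stable manifolds, or surfaces defined through inequalities, such as those of \cite{OH} with a variable stretching deviation. Nor does it decide the question for an individual flow, to which Theorem \ref{thm:iff} must be applied.
\end{rem}

\section{Computation of transport barriers}

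The above results suggest the following procedure for a given flow, time interval and normal field.
\begin{description}
\item[B1] Compute $H$. Where $H\ne0$ there is no barrier, and the best disk of radius $r$ is misaligned by $\frac12|H|r$ to leading order.
\item[B2] On the zero set of $H$, compute the five functions $D_\zeta^iD_{\xi_2}^jH$ with $1\le i+j\le2$. Where one of them is nonzero there is no barrier, and the least misalignment is of order $r^2$ or $r^3$.
\item[B3] At each remaining point, construct the test surface. It is a barrier if and only if $H$ vanishes on it.
\end{description}
For a generic flow, no non-returning point reaches step B3. Step B1 also explains what a helicity threshold measures: the bound $|H(x_0)|<\epsilon_0$ says that small disks through $x_0$ can be aligned with $n$ to within the angle $\epsilon_0r/2$.

\section{Examples}

\subsection{Parallel shear flows with a turning shear direction}

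Theorems \ref{thm:iff} and \ref{thm:angle} are local, so we may work in $\R^3$. Consider the steady Euler flow $v=(v_1(z),v_2(z),0)$ with
\[
\partial_zv=\tau(z):=(\cos\phi(z),\sin\phi(z),0).
\]
With $T=t_1-t_0$, we have $\nabla F=I+T\tau e_z^T$. Hence $\lambda_2=\lambda_1\lambda_3=1$ and $\sqrt{\lambda_3}-\sqrt{\lambda_1}=T$, and
\[
\xi_1=\frac{\sqrt{\lambda_3}\,\tau-e_z}{\sqrt{1+\lambda_3}},\qquad
\xi_2=e_z\times\tau,\qquad
\xi_3=\frac{\tau+\sqrt{\lambda_3}\,e_z}{\sqrt{1+\lambda_3}}.
\]
Since $\curl\tau=-\phi'\tau$, the helicities of $\xi_3$ and $\xi_1$ are
\[
H_{\xi_3}=-\frac{\phi'(z)}{1+\lambda_3},\qquad H_{\xi_1}=-\frac{\lambda_3\,\phi'(z)}{1+\lambda_3}.
\]
For either field, $\xi_2$ is horizontal and $\zeta$ has a constant nonzero vertical component. Thus $m$ is the order of vanishing of $\phi'$, and a hyperbolic LCS passes through a point exactly when $\phi'$ vanishes identically near its height.

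Suppose that $\phi'$ has an isolated zero at $z=0$. The plane $z=0$ then has zero helicity and is invariant under $\xi_2$, so it meets the necessary conditions of both \cite[Theorem 2]{BH} and \cite{OH}. Yet no hyperbolic LCS intersects it. The choices $\phi'=z^m$ realize every finite order. The choice $\phi'=e^{-1/z^2}$ shows that the converse in Theorem \ref{thm:iff}(iii) fails for smooth flows. On the other hand, $n_-=-e_z$, so all horizontal planes are shear LCSs, as found in \cite{BH}. These flows thus display the exceptional behavior permitted by Theorem \ref{thm:generic}.

\subsection{A single-mode ABC flow}

For $v=(\sin z,\cos z,0)$ we have $\phi=-z$, so $m=0$ everywhere for $\xi_1$ and $\xi_3$. There is no hyperbolic LCS over any time interval. For $\xi_3$, Theorem \ref{thm:angle} gives
\[
\lim_{r\to0}\frac{\theta(x_0,r)}{r}=\frac1{2(1+\lambda_3)}\sim\frac1{2T^2}\qquad(T\to\infty).
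\]
Approximate repelling barriers can therefore be very accurate over long times, although no exact one exists.

\section{Conclusions}

We have replaced the helicity condition for three-dimensional transport barriers with an exact criterion, and shown that generic flows fail this criterion everywhere and over all time intervals. This remains true within the solutions of the Euler and Navier--Stokes equations. In such flows, a computed barrier is necessarily an approximate object, and Theorem \ref{thm:angle} gives the best local accuracy it can have. Whether the full ABC flow, or a generic \emph{steady} Euler flow, has exact barriers is not decided here.

\appendix

\section{Proof of Theorem \ref{thm:iff}}\label{app:iff}

(i) The vectors $\partial_1p$ and $\partial_2p=\xi_2$ are the images of $\gamma'$ and $\xi_2(\gamma)$ under $\nabla\varphi^{s_2}$. They are therefore independent. Write
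\[
\partial_1p=g\,n+g_1\zeta+g_2\xi_2,\qquad\text{so that}\quad (g,g_1)\ne(0,0).
\]
The one-form $\alpha=\langle n,dx\rangle$ satisfies $p^*\alpha=g\,ds_1$. Taking exterior derivatives gives $\partial_2g=\langle\curl n,\xi_2\times\partial_1p\rangle$. Since $\xi_2\times\zeta=n$ and $\xi_2\times n=-\zeta$, we obtain
\begin{equation}\label{eq:g}
\partial_2g=g_1H-\langle\curl n,\zeta\rangle\,g,\qquad g(s_1,0)=0 .
\end{equation}
If $H\circ p\equiv0$, then $g\equiv0$ by uniqueness for this linear ODE. If $g\equiv0$, then $g_1$ never vanishes, and \eqref{eq:g} gives $H\circ p\equiv0$.

(ii) Sufficiency follows from (i). Conversely, let $S$ be a $C^1$ surface through $x_0$ orthogonal to $n$. The smooth fields $\zeta$ and $\xi_2$ are tangent to $S$. Their restrictions have integral curves in $S$ by Peano's theorem, and these are their ambient integral curves by uniqueness. Hence the test surface lies in $S$ near $x_0$. Being immersed, it covers a neighborhood of $x_0$ in $S$. Now (i) gives $H\circ p=0$ near the origin.

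(iii) For the test surface, we have
\begin{equation}\label{eq:taylor}
\partial_1^i\partial_2^j(H\circ p)(0,0)=D_\zeta^iD_{\xi_2}^jH(x_0).
\end{equation}
Thus $m(x_0)$ is the order of vanishing of $H\circ p$ at the origin. This function is analytic when $n$ and $\xi_2$ are, so both claims follow from (ii). \qed

\section{Proof of Theorem \ref{thm:angle}}\label{app:angle}

Two choices of $\beta$ differ by a gradient, so $K$ does not depend on the choice. For every disk $B$ contained in the unit disk,
\[
\oint_{\partial B}(\beta-\nabla u)\cdot dy=\int_Bh,\qquad\text{and hence}\qquad K\ge\frac{|\int_Bh|}{\operatorname{length}(\partial B)} .
\]
As $h\not\equiv0$, this gives $K>0$. If $m=0$, the unit disk gives $K\ge\frac12|H(x_0)|$, and equality is attained by $\beta=\frac12H(x_0)(-y_2,y_1)$, $u=0$.

From now on we use $\beta=\big(-\int_0^{y_2}h(y_1,s)\,ds,\,0\big)$, which is homogeneous of degree $m+1$. Near $x_0$, write $n=n_z\,(-P(y,z),1)$, where $P(0)=0$ and $n_z(0)=1$. For a graph $z=f(y)$, define
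\[
E_f(y)=\nabla f(y)-P(y,f(y)).
\]
The restriction of $\alpha$ to the graph is $n_zE_f\cdot dy$. If either $E_f$ or the angle between the normal of the graph and $n$ is $O(r)$, then both $P$ and $\nabla f$ are $O(r)$, and that angle equals $(1+O(r^2))|E_f|$.

The test surface is a graph $z=f_*(y)=O(|y|^2)$, on which $y=s+O(|s|^2)$ and $g_1=1+O(|s|)$. By \eqref{eq:g} and \eqref{eq:taylor}, we have $g=-\beta_1(s)+O(|s|^{m+2})$. Comparing the two expressions for the restriction of $\alpha$ gives $E_{f_*}=-\beta+O(|y|^{m+2})$. For $f=f_*+u$, it follows that
\begin{equation}\label{eq:E}
E_f=\nabla u-\beta+O(|u|)+O(r^{m+2})\qquad\text{on }|y|\le r,
\end{equation}
with constants independent of $f$ and $r$.

Taking $u=r^{m+2}u_1(y/r)$, where $u_1(0)=0$ and $u_1$ nearly attains $K$, gives $\limsup\theta/r^{m+1}\le K$. For the opposite bound, consider any graph whose largest angle is at most $(K+1)r^{m+1}$. Then $E_f=O(r^{m+1})$. Since $u(0)=0$, Gronwall's inequality applied to \eqref{eq:E} along rays gives $u=O(r^{m+2})$. By \eqref{eq:E} again and the homogeneity of $\beta$,
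\[
\max|E_f|\ge\max_{|y|\le r}|\nabla u-\beta|-O(r^{m+2})\ge Kr^{m+1}-O(r^{m+2}).
\]
This proves the theorem. \qed

\section{Variations of the flow map}\label{app:jets}

In V4--V5, we use the standard local theory of smooth solutions (see, e.g., \cite{MB}). The time $T_*$ is lower semicontinuous on $\X$. On compact subintervals of $[0,T_*)$, the solution depends on the initial velocity in a continuously differentiable way in the $C^\infty$ topology, and its derivative solves the linearized equations.

In every class, a direction in $\X$ thus produces a divergence-free variation $w(x,t)$ of the velocity. Write $F^t=F_{t_0}^t$. The variation of the flow map is $\delta F^t=\nabla F^t\,Y(t)$, where
\begin{equation}\label{eq:Y}
Y(x,t)=\int_{t_0}^{t}\big(\nabla F^{s}(x)\big)^{-1}w(F^{s}(x),s)\,ds .
\end{equation}
This field is divergence-free, because $F^s$ preserves volume. When no time is indicated, $Y$ means $Y(t_1)$. All polynomials below are written in coordinates centered at $x_0$.

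\begin{lem}\label{lem:span}
Let $\mathcal K\subset\R^3$ be nonempty and open. The powers $(k\cdot x)^\ell$ with $k\in\mathcal K$ span the homogeneous polynomials of degree $\ell$. The fields $b\,(k\cdot x)^\ell$ with $k\in\mathcal K$ and $b\perp k$ span the divergence-free homogeneous polynomial fields of degree $\ell$.
\end{lem}
\begin{proof}
We may remove $0$ from $\mathcal K$. A linear functional applied to $(k\cdot x)^\ell$ is a polynomial in $k$, whose coefficients are nonzero multiples of its values on the monomials. If this polynomial vanishes on $\mathcal K$, the functional is zero. For the second claim, a divergence-free homogeneous field of degree $\ell$ is the curl of a homogeneous field of degree $\ell+1$, and $\curl\big(e\,(k\cdot x)^{\ell+1}\big)=(\ell+1)(k\times e)(k\cdot x)^\ell$.
\end{proof}

\begin{lem}[Control of jets]\label{lem:jets}
Take any flow in one of the classes V1--V5, any admissible interval, any non-returning point $x_0$ and any $N\ge0$. Every divergence-free polynomial field of degree at most $N$ is the order-$N$ Taylor polynomial of $Y$ at $x_0$ for some direction in $\X$.
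\end{lem}

\subsection{Proof for the classes V1--V3}

For $X\in\X$, the field $w=\partial_tX+(\nabla X)v-(\nabla v)X$ belongs to $\X$. The integrand of \eqref{eq:Y} is then the $s$-derivative of $(\nabla F^s)^{-1}X(F^s,s)$, so
\[
Y=(\nabla F)^{-1}X(F,t_1)-X(\cdot,t_0).
\]
Since $x_0$ is not returning, $(x_0,t_0)$ and $(F(x_0),t_1)$ represent different points of the space on which the fields in $\X$ are defined. Write the desired polynomial as $\curl A$. Take $X=-\curl(\chi A)$, where the cutoff $\chi$ equals one near the first point and vanishes near the second. \qed

\subsection{Reduction for the classes V4--V5}

We first regard $w(t_0)$ as the free datum, and pass to $w(0)$ in \ref{app:zero}. By linearity, we may use complex data. Let $\mathcal T_\ell$ be the space of order-$\ell$ Taylor polynomials of $Y$ at $x_0$ that can be obtained. It suffices to show, for each $\ell$, that $\mathcal T_\ell$ contains all divergence-free \emph{homogeneous} fields of degree $\ell$. The degrees $0,1,\dots,N$ can then be matched one after another.

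We use the data
\begin{equation}\label{eq:wave}
w(t_0)=g\,e^{iRk\cdot x},\qquad k\in\mathbb Z^3\setminus\{0\},\quad g\perp k,\quad R\in\mathbb N,\quad R\to\infty,
\end{equation}
with $g$ constant. We will show that, for all multi-indices $I$ with $|I|\le\ell$,
\begin{equation}\label{eq:limit}
R^{\,\varsigma-\ell}e^{-iRk\cdot x_0}\,\partial^IY(x_0)\longrightarrow
\begin{cases}(ik)^I\,L_kg,&|I|=\ell,\\ 0,&|I|<\ell.\end{cases}
\end{equation}
Here $\varsigma=0$ in V4 and $\varsigma=2$ in V5, and $L_k$ is a linear map of $k^\perp$ that is invertible for all $k$ in a nonempty open cone $\mathcal K$.

The space $\mathcal T_\ell$ is finite-dimensional, hence closed. By \eqref{eq:limit}, it contains $b\,(k\cdot x)^\ell$ for all integer $k\in\mathcal K$ and $b\perp k$. By scaling and closedness, this extends to all $k\in\mathcal K$, and Lemma \ref{lem:span} applies. It remains to prove \eqref{eq:limit}.

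\subsection{The Euler equations}

Let $C^t=(\nabla F^t)^T\nabla F^t$ and $\omega=\curl v(t_0)$. By Weber's formula, the field $\mu=(\nabla F^t)^T\partial_tF^t$ differs from $v(t_0)$ by a gradient. In particular, $\curl\mu=\omega$. Substituting $\delta F^t=\nabla F^t\,Y(t)$ gives
\[
\delta\mu=C^t\dot Y+\omega\times Y+\nabla\langle Y,\mu\rangle .
\]
Hence $C^t\dot Y+\omega\times Y-w(t_0)$ is a gradient (cf.\ \cite{Pre}).

For a field $f$, let $\Pi_tf$ be the unique divergence-free field such that $C^t\Pi_tf-f$ is a gradient. Thus $\Pi_tf=(C^t)^{-1}(f+\nabla\psi)$, where $\dv\big((C^t)^{-1}(f+\nabla\psi)\big)=0$. By Schauder estimates for equations in divergence form \cite{GT}, $\Pi_t$ is bounded on the H\"older space $C^{\ell,1/2}(\T^3)$, uniformly for $t\in[t_0,t_1]$. We have
\begin{equation}\label{eq:jacobi}
\dot Y=\Pi_t\big(w(t_0)-\omega\times Y\big),\qquad Y(t_0)=0 .
\end{equation}

Introduce the matrix
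\[
\pi(x,t)=(C^t)^{-1}-\frac{(C^t)^{-1}k\,k^T(C^t)^{-1}}{\langle k,(C^t)^{-1}k\rangle}.
\]
It is symmetric and positive semidefinite, with kernel $\R k$ and range $k^\perp$. For a smooth amplitude $f(x,t)$, we claim that
\begin{equation}\label{eq:symbol}
\big\|\Pi_t(e^{iRk\cdot x}f)-e^{iRk\cdot x}\pi f\big\|_{C^{\ell,1/2}}=O(R^{\ell-1/2}),
\end{equation}
uniformly in $t$. Indeed, $f=C^t\pi f+\eta k$ for a smooth scalar $\eta$, and
\[
e^{iRk\cdot x}\eta k\approx\nabla\frac{e^{iRk\cdot x}\eta}{iR},\qquad
e^{iRk\cdot x}\pi f\approx\curl\frac{e^{iRk\cdot x}\,(\pi f)\times k}{iR|k|^2}.
\]
Each error is $R^{-1}e^{iRk\cdot x}$ times a fixed smooth field, and so has norm $O(R^{\ell-1/2})$. The operator $\Pi_t$ annihilates gradients, and $\Pi_tC^t$ fixes divergence-free fields. This proves \eqref{eq:symbol}.

Let $y(x,t)\in k^\perp$ solve the pointwise ODE
\[
\dot y=\pi\,(g-\omega\times y),\qquad y(x,t_0)=0 .
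\]
By \eqref{eq:symbol}, the field $e^{iRk\cdot x}y$ solves \eqref{eq:jacobi} up to an error $O(R^{\ell-1/2})$ in $C^{\ell,1/2}$. By Gronwall's inequality, it differs from $Y$ by $O(R^{\ell-1/2})$ in that space. This gives \eqref{eq:limit} with $L_kg=y(x_0,t_1)$.

The map $L_k$ is defined for all real $k\neq0$, and depends continuously on the direction of $k$ alone. Choose $k\perp\omega(x_0)$. At $x_0$, both $y$ and $\omega$ are then orthogonal to $k$. Hence $\omega\times y$ is parallel to $k$, and is annihilated by $\pi$. Therefore $L_k=\int_{t_0}^{t_1}\pi(x_0,t)\,dt$, which is positive definite on $k^\perp$. Invertibility persists in an open cone around this $k$. \qed

\subsection{The Navier--Stokes equations}

With $\mathbb P$ the Leray projection, the linearized equation is
\[
\partial_tw-\nu\Delta w=-\mathbb P\dv(v\otimes w+w\otimes v).
\]
Let $w_0(t)=e^{-\nu R^2|k|^2(t-t_0)}w(t_0)$ be the solution of the heat equation with datum \eqref{eq:wave}. For $s\in\R$, we use the norm $\|f\|_s=\sum_{j\in\mathbb Z^3}(1+|j|)^s|\hat f(j)|$. Multiplication by a smooth function is bounded in each of these norms, and $\|\cdot\|_\ell$ dominates the $C^\ell$ norm. Estimating each Fourier mode gives
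\[
\|e^{\nu\tau\Delta}\mathbb P\dv f\|_{s+\epsilon}\le c\,\tau^{-(1+\epsilon)/2}\|f\|_s,\qquad \epsilon\in\{0,\tfrac12\},\quad\tau>0 .
\]

Set $s=\ell-\frac12$. Duhamel's formula with $\epsilon=0$ yields
\[
\|w(t)\|_s\le\|w_0(t)\|_s+c\int_{t_0}^t(t-t')^{-1/2}\|w(t')\|_s\,dt' .
\]
Multiply by $e^{-A(t-t_0)}$, with $A$ so large that $c\int_0^\infty\tau^{-1/2}e^{-A\tau}d\tau\le\frac12$, and integrate over $[t_0,t_1]$. This gives
\[
\int_{t_0}^{t_1}\|w\|_s\,dt\le c'\int_{t_0}^{t_1}\|w_0\|_s\,dt=O(R^{\ell-5/2}).
\]
Duhamel's formula with $\epsilon=\frac12$, whose kernel $\tau^{-3/4}$ is integrable, now gives $\int_{t_0}^{t_1}\|w-w_0\|_\ell\,dt=O(R^{\ell-5/2})$. By \eqref{eq:Y}, the field $Y$ differs by $O(R^{\ell-5/2})$ in $C^\ell$ from
\[
Y_0(x)=\int_{t_0}^{t_1}e^{-\nu R^2|k|^2(t-t_0)}\,e^{iRk\cdot F^t(x)}\,(\nabla F^t(x))^{-1}g\,dt .
\]
Substitute $t=t_0+\tau/R^2$. For fixed $\tau$, we have $F^t=\mathrm{id}+O(R^{-2})$ with all spatial derivatives. Dominated convergence then gives
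\[
R^{2-|I|}e^{-iRk\cdot x_0}\,\partial^IY_0(x_0)\longrightarrow(ik)^Ig\int_0^\infty e^{-\nu|k|^2\tau}d\tau .
\]
Thus \eqref{eq:limit} holds with $L_kg=g/(\nu|k|^2)$, for every $k\ne0$. \qed

\subsection{Passage to the initial time}\label{app:zero}

Suppose that $t_0>0$. The linearized Euler equations can be solved in both time directions, so in V4 every $w(t_0)\in\X$ comes from some $w(0)\in\X$.

In V5, suppose that a linear functional on the divergence-free polynomial fields of degree at most $N$ annihilates all the Taylor polynomials obtained from $w(0)\in\X$. As a function of $w(t_0)$, it is continuous on $\X$, and hence is represented by a divergence-free distribution $\psi(t_0)$. Solve the adjoint equation
\[
-\partial_t\psi-\nu\Delta\psi=\mathbb P\big((v\cdot\nabla)\psi-(\nabla v)^T\psi\big)
\]
backward from $t_0$. The solution is smooth for $t<t_0$, and $\langle\psi(t),w(t)\rangle$ is constant for every linearized solution $w$. Therefore $\psi(0)=0$.

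We now use backward uniqueness \cite{BT}: a smooth field $\Psi$ on $\T^3\times[0,T]$ that satisfies $\|\partial_t\Psi-\nu\Delta\Psi\|_{L^2}\le c\|\Psi\|_{H^1}$ at all times, and vanishes at $t=T$, vanishes identically. After reversing time, this shows that $\psi=0$ on $[0,t_0)$. By continuity, $\psi(t_0)=0$. The functional thus annihilates the polynomials obtained from all $w(t_0)\in\X$, and is zero by what we have already proved. This completes the proof of Lemma \ref{lem:jets}. \qed

\section{Proof of Theorem \ref{thm:generic}}\label{app:generic}

\subsection{Variation of the helicity}

Fix a rule, a value of $\kappa$, and a smooth choice of eigenvectors on an open set of matrices containing $C(x_0)$. Then $n=\mathcal N(C)$, $\xi_2$ and $\zeta$ are smooth functions of $C$. The vector
\[
G_M=\big(D_\zeta^iD_{\xi_2}^jH(x_0)\big)_{i+j\le M}\in\R^{(M+1)(M+2)/2}
\]
is a smooth function of the derivatives of $F$ at $x_0$ of orders $1,\dots,M+2$. It vanishes exactly when $m(x_0)>M$. Under the variation $\delta F=\nabla F\,Y$, we have
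\begin{equation}\label{eq:dC}
\delta C=C\,\nabla Y+(\nabla Y)^TC+(Y\cdot\nabla)C .
\end{equation}

\begin{lem}\label{lem:hel}
As $Y$ ranges over the divergence-free polynomial fields of degree at most $M+2$, the order-$M$ Taylor polynomial of $\delta H$ at $x_0$ takes all values, and so does $\delta G_M$.
\end{lem}
\begin{proof}
Let $Y$ be homogeneous of degree $\ell+2$. By \eqref{eq:dC}, the variations of $n$, $\xi_2$ and $\zeta$ are $O(|x|^{\ell+1})$. Hence $\delta H=Q_Y+O(|x|^{\ell+1})$, with $Q_Y$ homogeneous of degree $\ell$. The variations of $\xi_2$ and $\zeta$ are differentiated at most $i+j-1$ times in the component $(i,j)$ of $\delta G_M$. This component is therefore zero if $i+j<\ell$. If $i+j=\ell$, it equals $\partial_{y_1}^i\partial_{y_2}^jQ_Y$, in the coordinates of Theorem \ref{thm:angle}. Both maps in the lemma are thus block triangular, and it suffices to show that $Q_Y$ can be any homogeneous polynomial of degree $\ell$.

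Take $Y=b\,(k\cdot x)^{\ell+2}/(\ell+2)!$ with $b\perp k$. With all coefficients evaluated at $x_0$, we find
\[
Q_Y=q(k,b)\frac{(k\cdot x)^\ell}{\ell!},\qquad q(k,b)=\big\langle k\times D\mathcal N(C)[E],\,n\big\rangle,
\]
where $E=Cb\,k^T+k\,(Cb)^T$.

Choose $b=\xi_2$ and $k=k_1\xi_1+k_3\xi_3$. Then $\langle\xi_i,E\xi_i\rangle=0$ for all $i$. The perturbation $E$ therefore leaves the eigenvalues, and hence $a$ and $c$, unchanged to first order. For $i=1,3$, it changes $\xi_i$ by $\lambda_2k_i\xi_2/(\lambda_i-\lambda_2)$. Consequently,
\[
q(k,\xi_2)=\pm\lambda_2\,(ck_1-ak_3)\Big(\frac{ak_1}{\lambda_1-\lambda_2}+\frac{ck_3}{\lambda_3-\lambda_2}\Big),
\]
with the sign given by the orientation of the eigenframe. As $(a,c)\neq(0,0)$, this is a product of two nonzero linear forms in $(k_1,k_3)$. It is thus nonzero at some $k_*\perp\xi_2$.

Pick a vector $e$ with $k_*\times e=\xi_2$. Then $q(k,k\times e)\ne0$ for all $k$ in a neighborhood of $k_*$ in $\R^3$, and Lemma \ref{lem:span} completes the proof.
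\end{proof}

\subsection{A transversality lemma}

The following is a form of the parametric transversality argument (cf.\ \cite{HSY}). In V4--V5, we identify a flow $v$ with its initial velocity.

\begin{lem}\label{lem:avoid}
Let $Z$ be a second countable manifold of dimension less than $q$. Let $G$ be a continuously differentiable map from an open subset of $\X\times Z$ to $\R^q$. The set of $v$ for which there is $\eta\in Z$ such that $G(v,\eta)=0$ and $D_vG(v,\eta)$ is onto is negligible.
\end{lem}
\begin{proof}
Consider such a pair $(v,\eta)$. The span of the $e_j$ is dense, so $q$ of them span a subspace $V$ on which $D_vG(v,\eta)$ is invertible. This remains true on an open neighborhood $\mathcal O$ of $(v,\eta)$. Choose a neighborhood $\mathcal V\times Z_0\subset\mathcal O$ of $(v,\eta)$, with $\mathcal V$ closed and $Z_0$ compact. The projection $\mathcal B$ of $G^{-1}(0)\cap(\mathcal V\times Z_0)$ to $\X$ is closed.

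For any translate $V'$ of $V$, the zeros of $G$ in $(V'\times Z)\cap\mathcal O$ form a $C^1$ manifold of dimension $\dim Z<q$. Its projection to $V'$ is a null set, so $\mathcal B$ is thin. Since $\X\times Z$ is second countable, countably many such neighborhoods cover all the pairs in question.
\end{proof}

In V4--V5, we always apply this lemma separately to $t_0=0$ and to $t_0>0$. Maps that are only defined locally are treated in countably many charts.

\subsection{Returning points and repeated eigenvalues}

A \emph{rational line} is a line parallel to a coordinate axis whose other two coordinates are rational. There are countably many of them. Every $C^1$ surface meets one, because it is locally a graph over a coordinate plane. The next lemma is a weak version of the conservative Kupka--Smale theorem \cite{Rob}, for which we give a direct proof.

\begin{lem}\label{lem:return}
Outside a negligible set of flows, no point of a rational line is returning for any interval.
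\end{lem}
\begin{proof}
Only V2 and V3 need proof. Fix a rational line $\Lambda$.

In V2, a returning point $x_0\in\Lambda$ is a zero of $G=F_{t_0}^{t_0+l}(x_0)-x_0\in\R^3$ for a least integer $l\ge1$. The variables $(x_0,t_0)$ range over a two-dimensional manifold. By minimality, the points $F_{t_0}^{t_0+j+1/2}(x_0)$ with $0\le j<l$ are distinct. Take $w=\chi(t)W(x)$, where $W$ is divergence-free, has a prescribed value at the first of these points, and vanishes near the others. Let the periodic function $\chi$ approach a unit mass at $t_0+\frac12$. By \eqref{eq:Y}, the range of $D_vG$ is dense in $\R^3$, so it equals $\R^3$. Lemma \ref{lem:avoid} applies for each $l$.

In V3, equilibria on $\Lambda$ are excluded by Lemma \ref{lem:avoid} with $G=v(x_0)$. Any other returning point has a least period $\tau>0$, and is a zero of $G=F_0^\tau(x_0)-x_0$. The variables $(x_0,\tau)$ are again two-dimensional. If $D_vG$ were not onto, then \eqref{eq:Y} would give a nowhere vanishing vector $\mu(t)$ along the orbit $x(t)$ with
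\[
\int_0^\tau\langle\mu(t),w(x(t))\rangle\,dt=0\qquad\text{for all }w\in\X .
\]
Take $w=\curl(\psi A)$, where $\psi$ vanishes on the orbit and $A$ is supported near $x(\tau/2)$. On the orbit, $w=\nabla\psi\times A$. As $A$ is arbitrary, $\mu\times\nabla\psi=0$ at $x(\tau/2)$. Two functions $\psi$ with independent gradients give $\mu(\tau/2)=0$, a contradiction. So Lemma \ref{lem:avoid} applies.
\end{proof}

\begin{lem}\label{lem:deg}
Outside a negligible set of flows, $\T^3\setminus U$ contains no $C^1$ surface for any admissible interval.
\end{lem}
\begin{proof}
Discard the flows excluded by Lemma \ref{lem:return}, and suppose that $S\subset\T^3\setminus U$ is a surface. After shrinking $S$, either $C=I$ on $S$, or $C$ has exactly one double eigenvalue at every point of $S$. Choose $x_0\in S$ on a rational line. It is not returning, so Lemma \ref{lem:jets} applies there. For each rational line, $(x_0,t_0,t_1)$ ranges over a manifold of dimension at most three.

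In the first case, let $G\in\R^5$ be the trace-free part of $C(x_0)$. For linear $Y$ we have $\delta C(x_0)=\nabla Y+(\nabla Y)^T$, so $D_vG$ is onto. Lemma \ref{lem:avoid} applies, since $3<5$.

In the second case, consider symmetric matrices near $C(x_0)$. Let $\Phi\in\R^2$ be the trace-free part of their restriction to the spectral plane of the two close eigenvalues, written in a smoothly chosen orthonormal basis. Then $\Phi\circ C$ vanishes on $S$ near $x_0$. Let $(e,e')$ be a basis of a variable plane, depending smoothly on two coordinates on the Grassmannian, and set
\[
G=\big(\Phi\circ C,\ \partial_e(\Phi\circ C),\ \partial_{e'}(\Phi\circ C)\big)(x_0)\in\R^6 .
\]
This vanishes when the plane is $T_{x_0}S$. There are at most $3+2<6$ variables, so it remains to show that $D_vG$ is onto at such a zero.

Take orthonormal coordinates with $x_1,x_2$ along the chosen basis of the eigenplane of the double eigenvalue $\lambda$, and identify $\R^2$ with $\mathbb C$. For $Y$ homogeneous of degree $\ell+1$, formula \eqref{eq:dC} gives
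\[
\delta(\Phi\circ C)=\lambda\,(\partial_1+i\partial_2)(Y_1+iY_2)+O(|x|^{\ell+1}).
\]
The leading term can be any complex homogeneous polynomial of degree $\ell$. It does not involve $Y_3$, which we choose so that $\dv Y=0$. The cases $\ell=0,1$ show that the value and the gradient of $\delta(\Phi\circ C)$ at $x_0$ are arbitrary. Hence $D_vG$ is onto.
\end{proof}

\subsection{End of the proof}

We prove (ii) first. Regard $G_M$ as a function of $v$ and of $\eta=(x_0,t_0,t_1,\kappa)$, on the open set where it is defined and $x_0$ is not returning. Countably many local choices of eigenvectors account for all branches. By Lemmas \ref{lem:jets} and \ref{lem:hel}, $D_vG_M$ is onto everywhere on this set. The variable $\eta$ has dimension at most $5+d<\frac12(M+1)(M+2)$. By Lemma \ref{lem:avoid}, $G_M$ has no zeros when $v$ lies outside a negligible set. This is the bound $m\le M$.

Discard also the flows excluded by Lemma \ref{lem:return}. An $n$-surface would meet a rational line, and hence contain a non-returning point. At that point $m=\infty$ by Theorem \ref{thm:iff}, a contradiction. This proves (ii).

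For (i), discard the negligible sets given by Lemma \ref{lem:deg} and by (ii) for the three rules \eqref{eq:normals}. A transport barrier cannot lie in $\T^3\setminus U$, so it meets $U$ in a nonempty relatively open set. By \eqref{eq:normals}, this set is an $n$-surface for one of the three rules, which (ii) excludes.

For (iii), take a steady divergence-free field $v_0$ that is linear and diagonal near the origin, with three distinct diagonal entries. Near the origin, $C$ is constant with distinct eigenvalues. Thus $n$, $\zeta$ and $\xi_2$ are constant there, and $H=0$. By Lemmas \ref{lem:jets} and \ref{lem:hel}, there is a direction $w$ in class V1 for which
\[
\delta H=z+y_1^2+y_2^2+O(|x|^3).
\]
For the flow $v_0+\varepsilon w$, the map $\varepsilon^{-1}(H,D_\zeta H,D_{\xi_2}H)$ converges in $C^1$ near the origin, as $\varepsilon\to0$, to $(\delta H,\partial_{y_1}\delta H,\partial_{y_2}\delta H)$. The limit equals $(z,2y_1,2y_2)+O(|x|^2)$, and so has a nondegenerate zero. For small $\varepsilon\neq0$, the map $(H,D_\zeta H,D_{\xi_2}H)$ therefore has a nondegenerate zero as well. This zero persists for all nearby flows, and $m\ge2$ there. \qed

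\begin{thebibliography}{99}
\bibitem{BT} C. Bardos, L. Tartar, Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines, Arch. Rational Mech. Anal. 50 (1973) 10--25.
\bibitem{BH} D. Blazevski, G. Haller, Hyperbolic and elliptic transport barriers in three-dimensional unsteady flows, Physica D 273--274 (2014) 46--62; arXiv:1306.6497.
\bibitem{EW} H. M. El-Hasan, F. Wilhelm, Random 3-manifolds have no totally geodesic submanifolds, arXiv:2404.01581.
\bibitem{FH} M. Farazmand, G. Haller, Attracting and repelling Lagrangian coherent structures from a single computation, Chaos 23 (2013) 023101.
\bibitem{GT} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.
\bibitem{H11} G. Haller, A variational theory of hyperbolic Lagrangian coherent structures, Physica D 240 (2011) 574--598.
\bibitem{H15} G. Haller, Lagrangian coherent structures, Annu. Rev. Fluid Mech. 47 (2015) 137--162.
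\bibitem{HSY} B. R. Hunt, T. Sauer, J. A. Yorke, Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces, Bull. Amer. Math. Soc. 27 (1992) 217--238.
\bibitem{LH} A. Lifschitz, E. Hameiri, Local stability conditions in fluid dynamics, Phys. Fluids A 3 (1991) 2644--2651.
\bibitem{MB} A. J. Majda, A. L. Bertozzi, Vorticity and Incompressible Flow, Cambridge University Press, 2002.
\bibitem{Mar} J. Martinet, Sur les singularit\'es des formes diff\'erentielles, Ann. Inst. Fourier 20 (1970) 95--178.
\bibitem{MW} T. Murphy, F. Wilhelm, Random manifolds have no totally geodesic submanifolds, arXiv:1703.09240.
\bibitem{Nag} T. Nagano, Linear differential systems with singularities and an application to transitive Lie algebras, J. Math. Soc. Japan 18 (1966) 398--404.
\bibitem{OBH} D. Oettinger, D. Blazevski, G. Haller, Global variational approach to elliptic transport barriers in three dimensions, Chaos 26 (2016) 033114.
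\bibitem{OH} D. Oettinger, G. Haller, An autonomous dynamical system captures all LCSs in three-dimensional unsteady flows, Chaos 26 (2016) 103111; arXiv:1604.05071.
\bibitem{PCY} K. L. Palmerius, M. Cooper, A. Ynnerman, Flow field visualization using vector field perpendicular surfaces, Proc. Spring Conference on Computer Graphics, 2009.
\bibitem{Pre} S. C. Preston, The WKB method for conjugate points in the volumorphism group, arXiv:0710.3870.
\bibitem{Rob} R. C. Robinson, Generic properties of conservative systems, Amer. J. Math. 92 (1970) 562--603.
\bibitem{TW} J. Tyler, A. Wittig, Three-dimensional Lagrangian coherent structures in the elliptic-restricted three-body problem, arXiv:2209.11561.
\end{thebibliography}

\end{document}
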